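\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ON}{\mathcal{ON}}
\newcommand{\Si}{\mathrm{S}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\he}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\convdis}{\xrightarrow{\ \mathrm{d}\ }}
\newcommand{\convp}{\xrightarrow{\ \mathrm{p}\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The Sackin index of random simplex networks]{A short proof of the limit
law for the Sackin index of random simplex tree-child networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

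\begin{document}

\begin{abstract}
Maci\'a and Stufler showed that the longer and shorter Sackin indices of a
uniform simplex tree-child network with $n$ taxa, divided by $n^{7/4}$, converge
jointly in law to two functionals of a Brownian excursion. We give a short proof.
The network is sampled exactly by pairing independent uniform points on a finite
subtree of the Brownian tree, after which first and second moment bounds suffice.
The only non-elementary input is Aldous' formula for the law of that subtree. The
same coupling gives an error bound of order $n^{-1/4}$. It also recovers the
limits of the height and the height profile, the tail bound for the height, and
the convergence of all moments.
\end{abstract}

\maketitle

\section{Introduction and main results}

When species hybridise or exchange genes, their history is described by a
directed acyclic graph, called a phylogenetic network. The simplex, or
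one-component, tree-child networks form a class that can be counted exactly, and
the shape of a large random member of this class has been studied
in~\cite{CFLWY,MS,Z}.

A binary phylogenetic network with $n$ taxa is a finite simple directed acyclic
graph with four kinds of vertices, distinguished by their in- and outdegrees: one
root $(0,1)$, tree vertices $(1,2)$, reticulations $(2,1)$, and $n$ leaves
$(1,0)$ labelled $1,\dots,n$. It is a \emph{simplex tree-child network} if the
child of each reticulation is a leaf and each non-leaf vertex has a child that is
not a reticulation. Networks are considered up to label-preserving isomorphism,
and $\mN_n$ denotes a uniformly chosen simplex tree-child network with $n$ taxa.

For a leaf $v$ of a network $N$, write $\he^+_N(v)$ and $\he^-_N(v)$ for the
lengths of a longest and a shortest directed path from the root to $v$. The
longer and shorter Sackin indices and heights are
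\[
  \Si^\pm(N)=\sum_{v=1}^n \he_N^\pm(v),\qquad
  \He^\pm(N)=\max_{1\le v\le n}\he_N^\pm(v).
\]

Cardona and Zhang~\cite{CZ} enumerated simplex networks. Zhang~\cite{Z} found
that $\E[\Si^+(\mN_n)]$ has order $n^{7/4}$, and Chang, Fuchs, Liu, Wallner and
Yu~\cite{CFLWY} simplified and extended that calculation. The limit law is due to
Maci\'a and Stufler~\cite[Thm.~1.1]{MS}. Let $e$ be a standard Brownian excursion
on $[0,1]$, let $\phi_+=\max$ and $\phi_-=\min$, and put
\[
  L^\pm=\int_0^1\!\!\int_0^1\phi_\pm(e(s),e(t))\dd s\dd t .
\]

\begin{theorem}[Limit of the Sackin index]\label{te:main}
As $n\to\infty$,
\[
  2^{-3/2}n^{-7/4}\bigl(\Si^+(\mN_n),\Si^-(\mN_n)\bigr)\convdis(L^+,L^-).
\]
\end{theorem}

The proof in~\cite{MS}, which is the only earlier one we know of, begins with a
central limit theorem for the number of reticulations. It applies a limit theorem
for profiles of trees with given degrees~\cite{AU}, identifies the limit through
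the Lamperti transform and Jeulin's identity, and bounds covariances in a random
matching. A separate limit theorem for the height is then used to pass from the
profile to the Sackin index.

The purpose of this paper is to give a proof that needs none of these steps, and
no limit theorem for discrete trees. Take the subtree of the Brownian tree
spanned by $K$ random leaves, throw $2(n-K)$ independent uniform points on it,
and hang a reticulation and a leaf below each successive pair of points. For a
suitable random $K\approx\sqrt n$, the result has \emph{exactly} the law of
$\mN_n$. The subtree has length about $n^{1/4}/\sqrt2$, so it carries about
$2^{3/2}n^{3/4}$ points per unit length. This explains the scaling, and
Theorem~\ref{te:main} becomes a law of large numbers for independent pairs.

Several ingredients come from earlier work. The decomposition of a network is
that of~\cite{CZ}. Ross and Wen~\cite{RW} realised discrete trees by inserting
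uniform points into continuum trees, in their study of a variant of R\'emy's
algorithm, and our coupling is of the same kind. The Dirichlet integral behind it
appears in~\cite[Sec.~2.4]{MS} as a tool for concentration, and Aldous' formula
is used in~\cite[Sec.~2.6]{MS} to compute moments of $L^\pm$. That the normalised
length measures of the subtrees converge to the mass measure of the Brownian tree
is classical~\cite{A1,CH}; we prove the quantitative form that we need. Our
contribution is to build the network inside the excursion that appears in the
limit, and to deduce the theorem directly from this.

The coupling also yields an error bound, which is not contained in~\cite{MS}.

\begin{theorem}[Rate of convergence]\label{te:rate}
The networks $\mN_n$ can be coupled with $e$ so that, for both signs and all
$n\ge1$,
\[
  \E\bigl|2^{-3/2}n^{-7/4}\Si^\pm(\mN_n)-L^\pm\bigr|\le 13\,n^{-1/4}.
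\]
\end{theorem}

With little extra work we recover~\cite[Thms.~1.2, 1.3 and 1.5]{MS}. Put
$a_n=2^{3/2}n^{3/4}$ and $e^*=\max e$. Let $\Pi_n^\pm$ be the empirical measure
of the $n$ numbers $\he^\pm_{\mN_n}(v)/a_n$, and let $\Pi_e^\pm$ be the image of
Lebesgue measure on $[0,1]^2$ under $(s,t)\mapsto\phi_\pm(e(s),e(t))$.

\begin{theorem}[Limits of the height and the profile]\label{te:height}
In the same coupling, $\He^\pm(\mN_n)/a_n\convp e^*$, and
$\Pi_n^\pm\convp\Pi_e^\pm$ for the weak topology.
\end{theorem}

\begin{theorem}[Tail bound for the height]\label{te:tail}
For some $C,c>0$, we have $\P(\He^+(\mN_n)\ge xn^{3/4})\le C\exp(-cx^2)$ whenever
$n\ge1$ and $x\ge0$.
\end{theorem}

As $\Si^\pm\le n\He^+$, it follows that all joint moments converge in
Theorem~\ref{te:main}. We do not revisit the local limits of~\cite{MS} or its
formula for the moments of $L^\pm$.

\subsection*{Organisation}
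Section~\ref{sec:sackin} contains the whole proof of Theorem~\ref{te:main}.
Subsection~\ref{sec:brown} concerns the Brownian tree,
Subsections~\ref{sec:deco} and~\ref{sec:size} construct the coupling, and
Subsection~\ref{sec:conv} compares heights in the network and in the tree.
Section~\ref{sec:further} proves Theorems~\ref{te:rate}--\ref{te:tail}.

\subsection*{Notation}
The arrows $\convdis$ and $\convp$ stand for convergence in law and in
probability as $n\to\infty$. We write $\cT_k$ for the set of networks with $k$
taxa and no reticulations. These are planted binary trees with $2k-1$ edges and
$k-1$ branch points, and $|\cT_k|=(2k-2)!/(2^{k-1}(k-1)!)$. We fix a numbering of
the edges of each of them. A \emph{uniform point} of a tree with edge lengths is
a point drawn from its normalised length measure.

\section{Asymptotic study of the Sackin index}\label{sec:sackin}

\subsection{Reduced trees of the Brownian excursion}\label{sec:brown}

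The Brownian tree is the quotient of $[0,1]$ by the pseudometric
$d(s,t)=e(s)+e(t)-2\min_{[s,t]}e$, $s\le t$, rooted at $0$. Let $U_1,U_2,\dots$
be independent uniform variables on $[0,1]$, independent of $e$. The
\emph{reduced tree} $\cR_k$ is the union of the paths from the root to
$U_1,\dots,U_k$. We view it as an abstract unordered tree with edge lengths, in
which $U_i$ carries the label $i$. Write $\ell_k$ for its total length and $|w|$
for the distance from a point $w$ to the root. Leaf $i$ lies at distance $e(U_i)$
from the root.

We use the following theorem of Aldous~\cite[Sec.~4.3, Lemma~21 and
Cor.~22]{A3}, stated there for $2e$. \emph{The shape of $\cR_k$ almost surely
belongs to $\cT_k$, and the shape and edge lengths have joint density}
\begin{equation}\label{eq:aldous}
  (T,x_1,\dots,x_{2k-1})\longmapsto 4^k s\exp(-2s^2),
  \qquad s=x_1+\dots+x_{2k-1},
\end{equation}
\emph{with respect to counting measure on $\cT_k$ and Lebesgue measure on
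$(0,\infty)^{2k-1}$.}

The density depends only on $s$, which has two standard consequences.

\begin{lemma}\label{le:aldous}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] The shape of $\cR_k$, the length $\ell_k$, and the vector $(D_i)$ of
edge lengths divided by $\ell_k$ are independent. The shape is uniform, $(D_i)$
is uniform on the simplex, and $2\ell_k^2$ has the $\mathrm{Gamma}(k,1)$ law,
with mean and variance $k$.
\item[(ii)] Given $\cR_k$, the point $J_k$ where the path to $U_{k+1}$ leaves
$\cR_k$ is uniform. Moreover, $\E[e(U_{k+1})-|J_k|]\le 1/(2\sqrt k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $x_i=sD_i$ in~\eqref{eq:aldous} gives a density proportional to
$s^{2k-1}\exp(-2s^2)$, which proves (i).

The tree $\cR_{k+1}$ is specified by $\cR_k$, an edge $i$ of $\cR_k$, the
position $u\in(0,x_i)$ of $J_k$ on that edge, and the length of the new pendant
edge. The map $(x_i,u)\mapsto(u,x_i-u)$ has Jacobian $1$, so
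by~\eqref{eq:aldous} the joint density of these data does not depend on $(i,u)$.
Hence $J_k$ is conditionally uniform. By (i), the new edge has mean length
$\E[\ell_{k+1}]/(2k+1)$, and $\E[\ell_{k+1}]\le\sqrt{(k+1)/2}\le\sqrt k$.
\end{proof}

For $x\ge0$, let $G(x)$ be the Lebesgue measure of $\{t:e(t)>x\}$, and let
$G_k(x)$ be the proportion of the length of $\cR_k$ on which $|w|>x$.

\begin{lemma}\label{le:length}
The distance $\Delta_k=\int_0^\infty|G_k(x)-G(x)|\dd x$ satisfies
$\E[\Delta_k]\le2/\sqrt k$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\bar G=\E[G(x)\mid\cR_k]=\P(e(U_{k+1})>x\mid\cR_k)$. By
Lemma~\ref{le:aldous}(ii) we have $G_k(x)=\P(|J_k|>x\mid\cR_k)$, so
\[
  \E|\bar G-G_k(x)|=\P\bigl(|J_k|\le x<e(U_{k+1})\bigr).
\]
The integral of this over $x$ is $\E[e(U_{k+1})-|J_k|]\le1/(2\sqrt k)$.

Let $\hat G$ be the proportion of indices $i\le k$ with $e(U_i)>x$. It is a
function of $\cR_k$, and given $e$ the variable $k\hat G$ is binomial with
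parameters $k$ and $G(x)$. Since conditional expectation minimises the mean
square error,
\[
  \E[(G(x)-\bar G)^2]\le\E[(G(x)-\hat G)^2]\le\frac{\E[G(x)]}{k}
  =\frac{\P(\ell_1>x)}{k}=\frac{\exp(-2x^2)}{k}.
\]
Thus $\E|G(x)-\bar G|\le\exp(-x^2)/\sqrt k$, which has integral
$\sqrt\pi/(2\sqrt k)$. Adding the two integrals proves the lemma.
\end{proof}

Let $L_k^\pm=\E[\phi_\pm(|X|,|X'|)\mid\cR_k]$, where $X,X'$ are independent
uniform points of $\cR_k$. With $\psi_+(u)=2u-u^2$ and $\psi_-(u)=u^2$,
integration of tail probabilities gives
$L_k^\pm=\int_0^\infty\psi_\pm(G_k(x))\dd x$ and
$L^\pm=\int_0^\infty\psi_\pm(G(x))\dd x$. Both maps $\psi_\pm$ are $2$-Lipschitz
on $[0,1]$, so
\begin{equation}\label{eq:Lk}
  |L_k^\pm-L^\pm|\le2\Delta_k .
\end{equation}

\subsection{Decomposition and sampling of simplex networks}\label{sec:deco}

Call a leaf a \emph{tree leaf} if its parent is not a reticulation. For $n=k+j$,
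let $\ON_{k,j}$ be the set of simplex tree-child networks with $n$ taxa whose
tree leaves are $1,\dots,k$.

Following~\cite{CZ}, delete from such a network its $j$ reticulations and the
leaves below them. Each remaining vertex other than the root keeps its unique
parent, so what remains is a tree, the \emph{top tree}. By the tree-child
condition, none of its vertices has lost all its children. Hence $k\ge1$, and the
top tree is a member of $\cT_k$ whose edges are subdivided by the $2j$ distinct
parents of the reticulations. These parents form unordered pairs labelled
$k+1,\dots,n$. Conversely, every such subdivided tree with labelled pairs comes
from exactly one network: join both members of pair $v$ to a new reticulation
whose child is the leaf $v$.

Given $e$ and $(U_i)$, choose independent uniform points $X_1,\dots,X_{2j}$ of
$\cR_k$, which we call \emph{marks}. Subdivide $\cR_k$ at the marks, give the
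pair $\{X_{2r-1},X_{2r}\}$ the label $k+r$, and forget the edge lengths. Let
$\mN_{k,j}$ be the resulting network.

\begin{proposition}\label{pro:coupling}
For every $N\in\ON_{k,j}$, we have
$\P(\mN_{k,j}=N)=2^{n-1}(k-1)!/(2n-2)!$. In particular, $\mN_{k,j}$ is uniform on
$\ON_{k,j}$.
\end{proposition}

\begin{proof}
Suppose that the top tree of $N$ is $T\in\cT_k$ with $y_i$ subdivision vertices
on edge $i$. A leaf-labelled rooted tree has no non-trivial automorphism. So
$\mN_{k,j}=N$ exactly when $\cR_k$ has shape $T$ and the marks take one of $2^j$
arrangements, which differ by swaps within pairs. An arrangement prescribes which
marks lie on each edge and in which order. Given $\cR_k$, it has probability
$\prod_iD_i^{y_i}/y_i!$. As $\sum_iy_i=2j$, Lemma~\ref{le:aldous}(i) and
Dirichlet's integral give
\[
  \P(\mN_{k,j}=N)
  =\frac{2^j}{|\cT_k|}\,\E\Biggl[\,\prod_{i=1}^{2k-1}\frac{D_i^{y_i}}{y_i!}\Biggr]
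  =\frac{2^j}{|\cT_k|}\,\frac{(2k-2)!}{(2k-2+2j)!}
  =\frac{2^{n-1}(k-1)!}{(2n-2)!}.\qedhere
\]
\end{proof}

\subsection{Size of the reduced tree}\label{sec:size}

The reciprocal of this probability is $|\ON_{k,j}|$, which recovers the counting
formula of~\cite{CZ}. There are $\binom nk$ choices for the labels of the tree
leaves, so the probability $p_k$ that $\mN_n$ has $k$ tree leaves is proportional
to $\binom nk/(k-1)!$. With $p_{n+1}=0$, this means that
\begin{equation}\label{eq:ratio}
  k(k+1)\,p_{k+1}=(n-k)\,p_k,\qquad 1\le k\le n .
\end{equation}

Let $K=K_n$ have the law $(p_k)$ and be independent of all the variables above.
After a uniform permutation of its labels, $\mN_{K,n-K}$ is a uniform simplex
tree-child network. Our statistics ignore the labels, so from now on we take
\[
  \mN_n=\mN_{K,n-K}.
\]
This is the coupling in Theorems~\ref{te:rate} and~\ref{te:height}. The variable
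$K$ is known to be asymptotically normal~\cite{FYZ,CFLWY}, but the following
bounds are enough for us.

\begin{lemma}\label{le:K}
We have $\E[K]\le\sqrt n$, $\ \E[(K-\sqrt n)^2]\le\sqrt n\ $ and
$\ \E[1/K]\le2/\sqrt n$.
\end{lemma}

\begin{proof}
Put $\kappa=\E[K]$. Summing~\eqref{eq:ratio} gives $\E[K(K-1)]=n-\kappa$, so
$\E[K^2]=n$ and $\kappa\le\sqrt n$. Dividing~\eqref{eq:ratio} by $k+1$ before
summing gives $\kappa-1=\E[(n-K)/(K+1)]$. By Jensen's inequality,
\[
  \kappa=(n+1)\,\E\Bigl[\frac1{K+1}\Bigr]\ge\frac{n+1}{\kappa+1}.
\]
Thus $(\kappa+\frac12)^2\ge n$, and
$\E[(K-\sqrt n)^2]=2\sqrt n(\sqrt n-\kappa)\le\sqrt n$. Finally,
$\E[1/K]\le2\E[1/(K+1)]=2\kappa/(n+1)\le 2/\sqrt n$.
\end{proof}

\subsection{Convergence of the rescaled Sackin index}\label{sec:conv}

To each leaf $v$ of $\mN_{k,j}$ we assign two points $w_v,w_v'$ of $\cR_k$. If
$v\le k$, both are the leaf $v$ itself. If $v=k+r$, they are $X_{2r-1}$ and
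$X_{2r}$. Put $Z_v^\pm=\phi_\pm(|w_v|,|w_v'|)$.

\begin{lemma}\label{le:sackin}
For $n=k+j$ and both signs,
$\ \E\bigl|\Si^\pm(\mN_{k,j})-2n^2L_k^\pm/\ell_k\bigr|\le5nk+3n^{3/2}$.
\end{lemma}

\begin{proof}
Let $w$ be one of the points $w_v,w_v'$, and let $B(w)$ count the marks strictly
between the root and $w$. Given $\cR_k$ and $w$, this count is binomial with
parameters $m$ and $|w|/\ell_k$, where $m=2j$ if $w$ is a leaf and $m=2j-1$ if
$w$ is a mark. Therefore $\xi(w)=B(w)-m|w|/\ell_k$ satisfies
$\E|\xi(w)|\le\sqrt n$.

The directed paths from the root to $v$ follow the top tree to a point
$w\in\{w_v,w'_v\}$, and then take two more steps if $v>k$. As there are only
$k-1$ branch points, such a path has length $B(w)+b$ with $1\le b\le k+2$. Both
$b$ and $(2n-m)|w|/\ell_k$ lie in $[0,3k]$, so this length differs from
$2n|w|/\ell_k$ by at most $3k+|\xi(w)|$. Hence
\begin{equation}\label{eq:leaf}
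  \Bigl|\he^\pm_{\mN_{k,j}}(v)-\frac{2n}{\ell_k}Z_v^\pm\Bigr|
  \le3k+|\xi(w_v)|+|\xi(w_v')|.
\end{equation}
The sum of these errors over $v$ has mean at most $3nk+2n^{3/2}$.

All the variables $Z_v^\pm/\ell_k$ lie in $[0,1]$. Given $\cR_k$, those with
$v>k$ are independent with mean $L_k^\pm/\ell_k\in[0,1]$ and variance at most
$1/4$. Consequently
\[
  \E\Bigl|\sum_{v=1}^n\frac{Z_v^\pm-L_k^\pm}{\ell_k}\Bigr|\le k+\frac{\sqrt n}2 .
\]
Multiply this by $2n$ and add the preceding bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Put $\theta_n=\sqrt2\,\ell_K/n^{1/4}$. We condition on $K$, which is independent
of the reduced trees and their marks, and then average using Lemma~\ref{le:K}.
In this way Lemma~\ref{le:sackin}, Lemma~\ref{le:length} with~\eqref{eq:Lk}, and
Lemma~\ref{le:aldous}(i) give, respectively,
\begin{gather}
  \E\bigl|2^{-3/2}n^{-7/4}\Si^\pm(\mN_n)-L_K^\pm/\theta_n\bigr|
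    \le2^{-3/2}n^{-7/4}\cdot8n^{3/2}\le3n^{-1/4},\label{eq:one}\\
  \E|L_K^\pm-L^\pm|\le2\E[\Delta_K]\le4\E[K^{-1/2}]\le6n^{-1/4},\label{eq:two}\\
  \E[(\theta_n^2-1)^2]=\frac{\E[K]+\E[(K-\sqrt n)^2]}{n}\le2n^{-1/2}.
    \label{eq:three}
\end{gather}
So $L_K^\pm\convp L^\pm$ and $\theta_n\convp1$, whence
$2^{-3/2}n^{-7/4}\Si^\pm(\mN_n)\convp L^\pm$. This holds for both signs on one
probability space, so the pair converges in probability, and therefore in law.
\end{proof}

\section{Further results on the global shape}\label{sec:further}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem~\ref{te:rate}]
Put $M=L_K^\pm/\theta_n$. By~\eqref{eq:one} and~\eqref{eq:two}, it suffices to
show that $\E|M-L_K^\pm|\le4n^{-1/4}$. We use the identity
\[
  M-L_K^\pm=L_K^\pm(1-\theta_n)+M(1-\theta_n)^2 .
\]
Here $0\le M\le n^{1/4}$ because $L_K^\pm\le\ell_K$, and
$\E[(1-\theta_n)^2]\le2n^{-1/2}$ by~\eqref{eq:three}. For each $k$,
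Lemma~\ref{le:aldous}(ii) gives
$L_k^\pm\le2\E[|J_k|\mid\cR_k]\le2\E[e(U_{k+1})\mid\cR_k]$, so
$\E[(L_K^\pm)^2]\le4\E[\ell_1^2]=2$. Each term on the right of the identity thus
has mean absolute value at most $2n^{-1/4}$, the first one by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{Convergence of the rescaled height and profile}

Let $\Xi_n$ be the maximum of $|\xi(w)|$ over the leaves and marks of $\cR_K$, of
which there are at most $2n$. Hoeffding's inequality~\cite{H} says that a
binomial variable with $m\ge1$ trials deviates from its mean by at least $t>0$
with probability at most $2\exp(-2t^2/m)$. Hence
\begin{equation}\label{eq:hoeffding}
  \P(\Xi_n\ge t)\le4n\exp(-t^2/n).
\end{equation}
Since $2n/\ell_K=a_n/\theta_n$, inequality~\eqref{eq:leaf} gives
\begin{equation}\label{eq:uniform}
  \max_v\bigl|\he^\pm_{\mN_n}(v)-a_nZ_v^\pm/\theta_n\bigr|\le3K+2\Xi_n .
\end{equation}

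\begin{proof}[Proof of Theorem~\ref{te:height}]
By Lemma~\ref{le:K} and~\eqref{eq:hoeffding}, $(3K+2\Xi_n)/a_n\convp0$. As
$\theta_n\convp1$ and $Z_v^\pm\le e^*$, it follows from~\eqref{eq:uniform} that
\begin{equation}\label{eq:close}
  \max_v\bigl|\he^\pm_{\mN_n}(v)/a_n-Z_v^\pm\bigr|\convp0 .
\end{equation}
A point of $\cR_K$ farthest from the root is a leaf, so
$\max_vZ_v^\pm=\max_{i\le K}e(U_i)$. This tends to $e^*$ in probability, because
the $U_i$ are almost surely dense and $K\convp\infty$. The first claim follows.

Let $f$ be bounded and $1$-Lipschitz. By~\eqref{eq:close}, the difference between
$\int f\dd\Pi_n^\pm$ and $n^{-1}\sum_vf(Z_v^\pm)$ tends to zero in probability.
Given $K$ and $\cR_K$, the $Z_v^\pm$ with $v>K$ are independent with tail
function $\psi_\pm\circ G_K$. Since $K/n\convp0$, Chebyshev's inequality gives
\[
  \frac1n\sum_{v=1}^nf(Z_v^\pm)
  -\Bigl(f(0)+\int_0^\infty f'(x)\,\psi_\pm(G_K(x))\dd x\Bigr)\convp0 .
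\]
Replacing $G_K$ by $G$ turns the bracket into $\int f\dd\Pi_e^\pm$ and changes it
by at most $2\Delta_K\convp0$. Thus
$\int f\dd\Pi_n^\pm\convp\int f\dd\Pi_e^\pm$. Countably many such $f$ determine
the weak topology, which proves the second claim.
\end{proof}

\subsection{Tail bound for the height}

We use the classical formula
$\P(e^*>y)=2\sum_{m\ge1}(4m^2y^2-1)\exp(-2m^2y^2)$ for $y>0$, see~\cite{Ke}. It
implies that $\P(e^*\ge y)=O(\exp(-y^2))$.

\begin{proof}[Proof of Theorem~\ref{te:tail}]
The top tree has $2n-1$ edges, so $\He^+(\mN_n)\le3n$. After enlarging $C$, we
may therefore assume that $24\le x\le3n^{1/4}$.

Let $A_n$ be the event that $K\notin[\sqrt n/2,2\sqrt n]$ or $\theta_n<1/2$. For
large $n$, equation~\eqref{eq:ratio} shows that $p_{k+1}/p_k\ge3/2$ when
$k\le\frac34\sqrt n$, and that $p_{k+1}/p_k\le1/2$ when
$\frac32\sqrt n\le k\le n$. Hence $p_k\le(2/3)^{\sqrt n/4-1}$ for each
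$k\notin[\sqrt n/2,2\sqrt n]$. For $k\ge\sqrt n/2$, Markov's inequality gives
\[
  \P(2\ell_k^2<\sqrt n/4)\le\exp(\sqrt n/4)\,\E[\exp(-2\ell_k^2)]
  =\exp(\sqrt n/4)\,2^{-k}\le(3/4)^{\sqrt n/4}.
\]
So $\P(A_n)\le C'\exp(-c'\sqrt n)\le C'\exp(-c'x^2/9)$ for absolute constants
$C',c'>0$.

Outside $A_n$, inequality~\eqref{eq:uniform} gives
$\He^+(\mN_n)\le6n^{3/4}e^*+6\sqrt n+2\Xi_n$, and $6\sqrt n\le xn^{3/4}/4$.
Therefore
\[
  \P(\He^+(\mN_n)\ge xn^{3/4})
  \le\P(A_n)+\P(e^*\ge x/12)+\P(\Xi_n\ge xn^{3/4}/8).
\]
The first two terms have been bounded in the required form.
By~\eqref{eq:hoeffding} and $x\ge24$, the third is at most
$4n\exp(-x^2\sqrt n/64)\le\exp(-x^2/128)$.
\end{proof}

\end{document}
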